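\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ks}{k^{\langle\sigma\rangle}}
\newcommand{\Fw}{\widehat{F}_{\omega}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
\LARGE Galois groups over twisted rational function fields by adjoining a root
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm
\begin{center}
\begin{minipage}{11cm}
{\small {\bf Abstract.---} We give a short proof of a theorem of Behajaina. Let $\sigma$ be an automorphism of finite order of a skew field $H$, and let $F$ be a central subfield fixed by $\sigma$. Then the group of any finite Galois extension of $F(x)$ inside $F((x))$ is a Galois group over $H(t,\sigma)$. For $F$ ample, this gives all finite groups. The proof shows that the minimal polynomial of a primitive element stays irreducible over $H(t,\sigma)$.\\
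{\bf R\'esum\'e.---} Nous donnons une preuve courte du th\'eor\`eme de Behajaina sur les groupes de Galois au-dessus de $H(t,\sigma)$. Elle consiste \`a voir que le polyn\^ome minimal d'un \'el\'ement primitif reste irr\'eductible sur ce corps gauche.}
\end{minipage}
\end{center}

\section{Introduction}

A field $K$ is said to satisfy the inverse Galois problem, $\mathrm{PIG}_K$, when each finite group is the group of some Galois extension of $K$. Over a rational function field $F(x)$, with $F$ commutative, one looks for such extensions among covers of the line, and one may ask that the cover have an unramified $F$-rational point. Placing that point above $x=0$ and expanding functions there gives the following equivalent question.

\head{$\mathrm{\bf PIGS}_F$ (series form of the inverse Galois problem):} {\it Is each finite group the group of a Galois extension $L/F(x)$ with $F(x)\subset L\subset F((x))$?}
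\medskip

\noindent By a theorem of Pop \cite{Pop96}, {\it $\mathrm{PIGS}_F$ holds for every ample field $F$}\footnote{Ample means that a smooth geometrically irreducible $F$-curve has either no $F$-point or infinitely many.} (see \cite[\S2]{DL20} for this formulation, and also \cite{MB01}).

The problem $\mathrm{PIG}_K$ also makes sense for a skew field $K$. An extension $M/K$ is {\it Galois} if $K$ is the fixed field of $\Aut(M/K)$, and {\it outer} if the identity is the only inner automorphism in that group. We consider the skew field of fractions $K=H(t,\sigma)$ of the ring $H[t,\sigma]$, in which $ta=\sigma(a)t$ for $a\in H$. Deschamps and Legrand \cite{DL20} used reduced norms to treat the case where $\sigma=\mathrm{Id}$ and $H$ has finite dimension over its center. The main theorem of Behajaina's paper \cite{Beh21} is the following generalization.

\head{Theorem A.---} {\it Let $\sigma$ be an automorphism of finite order of a skew field $H$, of any dimension over its center $k$, and put $\ks=\{a\in k:\sigma(a)=a\}$. Then
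$$\mathrm{PIGS}_{\ks}\Longrightarrow \mathrm{PIG}_{H(t,\sigma)}.$$
Moreover, $\mathrm{PIG}_{H(t,\sigma)}$ holds whenever $\ks$ has an ample subfield.}
\medskip

With $n$ the order of $\sigma$ and $F=\ks$, the proof in \cite{Beh21} rests on the injectivity of the multiplication map
\begin{equation}\label{tensor}
H(t,\sigma)\otimes_{F(t^n)}F((t^n))\longrightarrow H((t,\sigma)).
\end{equation}
This is established by reducing several Ore fractions to a common denominator and expanding a general tensor along an $F$-basis of $H$. Further lemmas then show that the relevant subalgebras are skew fields and compute their automorphisms. The later treatments known to us quote this argument (\cite[Lemma 2.1]{Leg21}, \cite[Theorem 3]{Ass25}) or adapt it to derivations \cite{Des21}.

We keep Behajaina's idea of working inside $H((t,\sigma))$, and we arrive at the same extensions. However, we use no tensor product, and in place of the injectivity of \eqref{tensor} we need only the equality
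$$H(t,\sigma)\cap F((t^n))=F(t^n),$$
which is read off from a single equation $qz=p$. It suffices because the extension to be transported is {\it normal}. Its defining polynomial splits into central linear factors, so any monic factor over $H(t,\sigma)$ has its coefficients in this intersection. The polynomial therefore stays irreducible, and one adjoins a root as in the commutative theory.

The ingredients have classical models. The equality above is a twisted form of the fact that rationality of a power series does not depend on the field of coefficients. The rest follows a textbook proof of the theorem on natural irrationalities. The link between irreducible central polynomials and division rings is also well known (see, e.g., \cite[\S2]{GT26} for central division algebras).

The argument passes to increasing unions. Combined with the commutative towers of D\`ebes and Deschamps \cite{DD04}, which we quote and do not simplify, it also gives the second result of \cite{Beh21}.

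\head{Theorem B.---} {\it With $H$, $k$, $\sigma$ as in Theorem A, assume that $\ks$ has a subfield $k_0$ of one of the following kinds: real closed; or henselian for a nontrivial valuation of residue characteristic $0$, with all roots of unity in $k_0$. Then the free profinite group $\Fw$ of countable rank is the group of an outer, left algebraic\footnote{$M/K$ is left algebraic if, for each $a\in M$, the skew field generated by $K$ and $a$ has finite left dimension over $K$.} Galois extension of $H(t,\sigma)$.}

\section{Proofs of the theorems}

\subsection{Theorem A}

Let $n$ be the order of $\sigma$ and let $F$ be any subfield of $\ks$. Put
$$x=t^n,\qquad K=H(t,\sigma),\qquad \Omega=H((t,\sigma)).$$
From the theory of skew fields we use only the construction of these objects \cite[Chapter 2]{Coh95}: the series $\sum_{i\geq i_0}a_it^i$, with $a_i\in H$ and $ta=\sigma(a)t$, form the skew field $\Omega$, and the fractions $q^{-1}p$, with $p,q\in H[t,\sigma]$ and $q\neq0$, form its subfield $K$. Since $\sigma^n=\mathrm{Id}$ and $F\subset\ks$, the field $F((x))$ is central in $\Omega$.

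\head{Lemma 2.1.1.---} {\it We have $K\cap F((x))=F(x)$.}

\head{Proof:} Let $z=\sum_l c_lx^l\in F((x))$ satisfy $qz=p$, where $p,q\in H[t,\sigma]$ and $q=\sum_iq_it^i\neq0$. Choose $r$ with $q_r\neq0$, and an $F$-linear form $\lambda:H\to F$ with $\lambda(q_r)\neq0$. Define $\pi:\Omega\to F((x))$ by
$$\pi\Big(\sum_i a_it^i\Big)=\sum_j\lambda(a_{r+nj})\,x^j.$$
The coefficient of $t^{r+nj}$ in $qz$ is the finite sum $\sum_l q_{r+n(j-l)}c_l$, so $\pi(p)=\pi(q)z$. Both $\pi(p)$ and $\pi(q)$ lie in $F[x,x^{-1}]$, and $\pi(q)\neq0$. Hence $z\in F(x)$. The other inclusion is clear.
\fin

From now on, $Y$ is a central indeterminate. Evaluation at a central element of $\Omega$ is then a ring homomorphism $\Omega[Y]\to\Omega$.

\head{Proposition 2.1.2.---} {\it Let $L/F(x)$ be a finite Galois extension inside $F((x))$, and let $M$ be the subring of $\Omega$ generated by $K$ and $L$. Then $M$ is a skew field, $M/K$ is Galois of degree $[L:F(x)]$, and restriction to $L$ is an isomorphism $\Aut(M/K)\to\Gal(L/F(x))$.}

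\head{Proof:} Let $y$ be a primitive element of $L/F(x)$. Its minimal polynomial is
$$f=(Y-y_1)\cdots(Y-y_d),$$
where $y=y_1,\dots,y_d$ are distinct, central in $\Omega$, and each generates $L$ over $F(x)$.

\smallskip\noindent
1) {\it The polynomial $f$ is irreducible in $K[Y]$.} Suppose that $f=PQ$ with $P,Q\in K[Y]$ monic. Since $P(y_1)Q(y_1)=0$, one of $P,Q$ vanishes at $y_1$, and so is divisible by $Y-y_1$ in the domain $\Omega[Y]$. Cancel this central factor and repeat with $y_2,\dots,y_d$. We find that $P$ and $Q$ are products of factors $Y-y_i$. Their coefficients thus lie in $K\cap L$, which is $F(x)$ by Lemma 2.1.1. As $f$ is irreducible over $F(x)$, either $P=1$ or $Q=1$.

\smallskip\noindent
2) {\it The ring $M$ is a skew field.} Left ideals of $K[Y]$ are principal, by Euclidean division. So, by 1), the two-sided ideal $(f)=K[Y]f$ is maximal as a left ideal, and $K[Y]/(f)$ is a skew field. For each $i$, evaluation at $y_i$ maps it onto $K[y_i]=M$, and is therefore an isomorphism
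\begin{equation}\label{root}
K[Y]/(f)\stackrel{\sim}{\longrightarrow}M,\qquad Y\longmapsto y_i.
\end{equation}
In particular, $1,y,\dots,y^{d-1}$ is a $K$-basis of $M$.

\smallskip\noindent
3) {\it The group.} By \eqref{root}, for each $i$ there is a unique $g_i\in\Aut(M/K)$ with $g_i(y)=y_i$. There are no other $K$-automorphisms, since any such $g$ satisfies $\prod_i(g(y)-y_i)=f(g(y))=0$. The restrictions of $g_1,\dots,g_d$ to $L$ are exactly the $d$ elements of $\Gal(L/F(x))$.

\smallskip\noindent
4) {\it The fixed field.} Let $a=\sum_{j<d}a_jy^j$, with $a_j\in K$, be fixed by every $g_i$. Then
$$(a_0-a)+a_1y_i+\cdots+a_{d-1}y_i^{d-1}=0\qquad(1\leq i\leq d).$$
The Vandermonde matrix of $y_1,\dots,y_d$ is invertible over the commutative field $L$, so $a=a_0\in K$.
\fin

\head{Proof of Theorem A:} For the implication, take $F=\ks$. For the last assertion, take for $F$ the ample subfield and apply Pop's theorem. In both cases $\mathrm{PIGS}_F$ holds, so a given finite group is the group of a Galois extension $L/F(x)$ inside $F((x))$. Proposition 2.1.2 realizes it over $K=H(t,\sigma)$.
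\fin

\head{Example.---} Let $H=\mathbb{C}$, let $\sigma$ be complex conjugation, and let $F=\mathbb{R}$, so that $x=t^2$. The polynomial $Y^2-(1+x)$ is irreducible over $\mathbb{R}(x)$ and splits in $\mathbb{R}((x))$. It therefore defines a quadratic Galois extension of $\mathbb{C}(t,\sigma)$. By contrast, $Y^2-x=(Y-t)(Y+t)$ becomes reducible. Here the rational point above $x=0$ is ramified, and the roots $\pm t$ are not central.

\subsection{Theorem B}

We keep the notation of \S2.1, and first remove the finiteness assumption on $L$.

\head{Proposition 2.2.1.---} {\it Let $L_0\subset L_1\subset\cdots$ be finite Galois extensions of $F(x)$ inside $F((x))$, with union $L$. The subring $M$ of $\Omega$ generated by $K$ and $L$ is an outer, left algebraic Galois extension of $K$ with group $\Gal(L/F(x))$.}

\head{Proof:} The ring $M$ is the increasing union of the finite extensions $M_m/K$ attached to the $L_m$ by Proposition 2.1.2. It is thus a skew field, left algebraic over $K$. As in step 3), a $K$-automorphism of $M$ sends a primitive element of $L_m$ to one of its conjugates, so it preserves $M_m$. Restriction then gives isomorphisms of profinite groups
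$$\Aut(M/K)\simeq\varprojlim\Aut(M_m/K)\simeq\varprojlim\Gal(L_m/F(x))=\Gal(L/F(x)).$$
In particular, $\Aut(M/K)$ maps onto each $\Aut(M_m/K)$, so its fixed field is $K$. Finally, an inner $K$-automorphism of $M$ also fixes the central field $L$, and hence is the identity.
\fin

The commutative input consists of two constructions of D\`ebes and Deschamps. We take them in the form in which they are quoted in \cite[\S2.2]{Beh21}, with the base point moved to $x=0$.
\begin{itemize}
\item[(a)] {\it If $F$ is real closed, there is a Galois extension $L/F(x)$ with group $\Fw$ inside $F((x))$} \cite[Remarque 2.2 and proof of Th\'eor\`eme 2.3]{DD04}.
\item[(b)] {\it Let $F$ be henselian for a rank one valuation $v$ of residue characteristic $0$, with completion $F_v$, and assume that $F$ contains all roots of unity. There is a Galois extension $L/F(x)$ with group $\Fw$, regular over $F$, such that $x=0$ is unramified with residue field $F_v$ in $LF_v/F_v(x)$} \cite[\S3.1 and proof of Th\'eor\`eme 3.4]{DD04}.
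\end{itemize}

\head{Proof of Theorem B:} If $k_0$ is real closed, take $F=k_0$ and $L$ as in (a).

In the henselian case, the valuation is trivial on the subfield $\mathbb{Q}(\mu_\infty)$ generated by the roots of unity. Choose a nonzero $u\in k_0$ of positive valuation, and let $F\subset k_0$ be the henselization of $\mathbb{Q}(\mu_\infty)(u)$. It has rank one, so (b) provides an extension $L/F(x)$. We descend the rational point as in \cite{Beh21}. The point $x=0$ is unramified in $L/F(x)$, and its residue field is algebraic over $F$ and contained in $F_v$. That residue field is $F$, since a henselian field of characteristic $0$ is algebraically closed in its completion. Thus $L$ embeds in $F((x))$ over $F(x)$.

In both cases $L$ is the union of an increasing sequence of finite Galois extensions of $F(x)$, because $\Fw$ has countably many open subgroups. Proposition 2.2.1 completes the proof.
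\fin

\end{document}
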